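\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\newcommand{\g}{\mathfrak g}
\newcommand{\wt}{\widetilde}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The real reduced $C^*$-algebra of a reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}
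\maketitle

\section{Introduction}

The regular representation of a reductive Lie group is defined over $\R$. Which real $C^*$-algebra does it generate?

To be precise, let $\mathbf G$ be a connected reductive algebraic group over $\R$, and let $G$ be either $\mathbf G(\R)$ or its identity component. The \emph{real reduced $C^*$-algebra} $C^*_r(G;\R)$ is the algebra of fixed points of $f\mapsto\overline f$ in $C^*_r(G)$. Its representations are the tempered orthogonal representations of $G$, and its $K$-theory receives the indices of real Dirac operators.

The complex algebra is well understood. Wassermann \cite{W} showed that for connected $G$ it is Morita equivalent to a direct sum of crossed products
\begin{equation}\label{e:wass}
C_0(\fa^*/W')\rtimes R,
\end{equation}
one for each component of the tempered dual, where $R$ is the Knapp--Stein $R$-group. See \cite{CCH} and \cite{CHST} for complete accounts.

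The real question was taken up by Rosenberg \cite[Section 3]{Ro}, who answered it for connected complex groups. In that case the algebra has continuous trace, and is determined by a sign choice and a real Dixmier--Douady class. In general the tempered dual is not Hausdorff and this method does not apply. As far as we know, the question has remained open for real groups, apart from individual examples. Two kinds of partial information are available. Adams \cite{A} and Cui \cite{Cui} compute real-quaternionic indicators of individual representations. The groups $KO_*(C^*_r(G;\R))$ are accessible through the real form of the Connes--Kasparov isomorphism; see \cite{BK}, \cite{S} and \cite{Ro}. Neither describes the algebra. In this paper we determine it for every $G$ as above.

The answer is expressed in terms of normalizers of Cartan subgroups. Fix a Cartan involution $\theta$, and let $K=G^\theta$. The components of the tempered dual correspond to $K$-conjugacy classes of \emph{parameters} $\gamma=(H,\lambda,\Lambda)$. Here $H=TA$ is a $\theta$-stable Cartan subgroup with $T=H\cap K$, $\lambda\in i\ft^*$ is a Harish-Chandra parameter, and $\Lambda$ is a character of $T$ (Definition \ref{d:param}). Let $x=(n,\epsilon)\in K\times\{\pm1\}$ act on parameters, and on $\nu\in\fa^*$, by
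\[
x\gamma=(nHn\inv,\ \epsilon\, n\lambda,\ (n\Lambda)^\epsilon),\qquad x\nu=\epsilon\, n\nu .
\]
The element $(1,-1)$ represents the contragredient.

Let $\wt W$ be the stabilizer of $\gamma$ modulo $T$, and let $W\subset\wt W$ be the subgroup where $\epsilon=1$. We call $\gamma$ \emph{self-dual} if $\wt W\ne W$. The group $W'$ of \eqref{e:wass} is a reflection subgroup of $W$. Fix a closed chamber $X\subset\fa^*$ for $W'$, and let $\wt R$ be its stabilizer in $\wt W$. Then $R=\wt R\cap W$. Let $\Gamma\subset K\times\{\pm1\}$ be the inverse image of $\wt R$.

Write $C_0(X)$ for the complex-valued continuous functions vanishing at infinity. Define $B_\gamma$ to be the real $*$-algebra of finite sums $\sum f_xu_x$ ($x\in\Gamma$, $f_x\in C_0(X)$), where the $u_x$ are unitary and
\begin{equation}\label{e:rel}
\begin{gathered}
u_xu_y=u_{xy},\qquad u_t=\Lambda(t)\inv\quad(t\in T),\\
(u_xfu_x\inv)(\nu)=
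\begin{cases}
f(x\inv\nu)&\epsilon=1,\\
\overline{f(x\inv\nu)}&\epsilon=-1.
\end{cases}
\end{gathered}
\end{equation}
This is a twisted crossed product of $C_0(X)$ by the finite group $\wt R$, and so is a real $C^*$-algebra. Tensor products are over $\R$ unless indicated, and $\cK_\R$ is the algebra of compact operators on real $\ell^2$.

\begin{theorem}\label{t:main}
The algebra $C^*_r(G;\R)$ is a $c_0$-direct sum of ideals $A_\gamma$, indexed by the orbits of $K\times\{\pm1\}$ on parameters, and $A_\gamma$ is Morita equivalent to $B_\gamma$. If $\g$ has a noncompact simple factor, then
\[
C^*_r(G;\R)\simeq\bigoplus_\gamma B_\gamma\otimes\cK_\R .
\]
\end{theorem}

The twisting in \eqref{e:rel} can always be reduced to signs, by means of the Chevalley involution (Proposition \ref{p:E}). In contrast to the complex case it cannot be removed, and $\wt R$ need not be abelian.

The main point of the proof is to control the phases of intertwining operators. The Knapp--Stein normalizing factors involve choices, which do not affect the complex algebra but need not respect complex conjugation. We use instead the unitary parts of the \emph{unnormalized} operators. These are canonical, and although they jump across the walls of $X$, they are continuous on $X$ itself. The phases then come entirely from the inducing discrete series, where they can be read off from one highest weight vector.

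The summands which contribute to $K$-theory can be broken up further. Let $S_+$ and $S_-$ be the real algebras generated by $C_0(\R;\R)$ and a unitary multiplier $v$, with $(vfv\inv)(t)=f(-t)$ and $v^2=1$ or $v^2=-1$ respectively. Both are real forms of $S=C_0(\R)\rtimes\Z/2$. Let $S_2$ be the fixed algebra of $a\otimes b\mapsto\overline b\otimes\overline a$ in $S\otimes_\C S$, where the bar is conjugation with respect to $S_+$. Finally put
\[
Z^{p,q}=\{f\in C_0(\R^p\times\R^q)\mid f(s,-t)=\overline{f(s,t)}\}.
\]

\begin{theorem}\label{t:ess}
Suppose $G$ is connected.
\begin{enumerate}
\item[(a)] If $W'\neq1$ then $B_\gamma$ is contractible.
\item[(b)] If $W'=1$ and $\gamma$ is not self-dual, then $B_\gamma$ is the tensor product over $\C$ of some $C_0(\R^m)$ and copies of $S$. The group $KO_i(B_\gamma)$ is $\Z$ if $i\equiv m\pmod 2$, and $0$ otherwise.
\item[(c)] If $W'=1$ and $\gamma$ is self-dual, then
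\[
B_\gamma\simeq D\otimes Z^{p,q}\otimes S_+^{\otimes a}\otimes S_-^{\otimes b}\otimes S_2^{\otimes c},
\]
where $D$ is $M_2(\R)$ or the quaternions $\HH$. Furthermore $KO_i(B_\gamma)\simeq KO_{i-d}(\R)$, where $d=q-p-2b$ if $D=M_2(\R)$, and $d=q-p-2b+4$ if $D=\HH$.
\end{enumerate}
\end{theorem}

Section \ref{s:ess} explains how to compute $D,p,q,a,b,c$ from $\gamma$. In Section \ref{s:ex} we show that each of $S_+,S_-,S_2$ occurs. We also exhibit a component of the tempered dual of $SL(6,\R)$ containing both real and quaternionic representations. This cannot happen for a complex group.

\section{Parameters}\label{s:param}

Suppose $H=TA$ is a $\theta$-stable Cartan subgroup of $G$. It is abelian, since it lies in a maximal torus of $\mathbf G$. Write the centralizer of $A$ as $MA$, with $M$ of compact center, and let $M_0$ be the identity component of $M$. Then $T$ is a compact Cartan subgroup of $M$, generated by its identity component and the center of $M$. Put $N=\Norm_K(H)$.

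If $\lambda\in i\ft^*$ is regular for the roots of $M$, it defines a set of positive roots. Write $\rho_c$ and $\rho_n$ for the half sums of the compact and the noncompact ones.

\begin{definition}\label{d:param}
A \emph{parameter} is a triple $(H,\lambda,\Lambda)$, where $H$ and $\lambda$ are as above, and $\Lambda$ is a character of $T$ with differential $\lambda+\rho_n-\rho_c$.
\end{definition}

We use the classification of the discrete series in the following form.

\begin{proposition}[Harish-Chandra, Schmid; {\cite[Theorem 9.20 and Section XII.8]{K}}]\label{p:ds}
Suppose $\sigma$ is a discrete series representation of $M$.
\begin{enumerate}
\item[(a)] The restriction of $\sigma$ to $M_0$ is a sum of inequivalent discrete series representations. If $\lambda$ is a Harish-Chandra parameter of a summand, the $(K\cap M_0)$-type with highest weight $\lambda+\rho_n-\rho_c$ occurs in that summand exactly once.
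\item[(b)] Let $\ell(\sigma,\lambda)$ be the highest weight line in (a), and $\Lambda$ the character by which $T$ acts on it. The parameters $(H,\lambda,\Lambda)$ obtained from $\sigma$ in this way form one free orbit of $(N\cap M)/T$.
\item[(c)] Every parameter with Cartan subgroup $H$ comes from a unique $\sigma$, up to equivalence.
\end{enumerate}
\end{proposition}

The line $\ell(\sigma,\lambda)$ is natural in the following sense. Suppose $x=(n,\epsilon)\in N\times\{\pm1\}$. An \emph{$x$-equivalence} from $\sigma$ to $\sigma'$ is an operator $s$, unitary if $\epsilon=1$ and antiunitary if $\epsilon=-1$, such that $s\sigma(m)=\sigma'(nmn\inv)s$ for all $m\in M$. Then
\begin{equation}\label{e:natural}
s\,\ell(\sigma,\lambda)=\ell(\sigma',\epsilon\,n\lambda),
\end{equation}
and $x$ takes the parameters of $\sigma$ to those of $\sigma'$. For $\epsilon=1$ this is transport of structure. For $x=(1,-1)$ it holds because complex conjugation negates Harish-Chandra parameters and weights, and interchanges positive and negative root spaces.

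From now on fix $\gamma=(H,\lambda,\Lambda)$, the corresponding representation $\sigma$, and a unit vector $e\in\ell(\sigma,\lambda)$. Let $N_\gamma\subset N\times\{\pm1\}$ be the stabilizer of $\gamma$, so that $\wt W=N_\gamma/T$.

\begin{lemma}\label{l:W}
The natural map identifies $W$ with the stabilizer of the class of $\sigma$ in $\Norm_K(A)/(K\cap M)$.
\end{lemma}

\begin{proof}
Suppose $k\in\Norm_K(A)$ fixes the class of $\sigma$. The maximal tori of $K\cap M$ are conjugate, so after multiplying by an element of $K\cap M$ we may assume $k\in N$. Then $k\gamma$ is a parameter of $\sigma$. Both surjectivity and injectivity now follow from Proposition \ref{p:ds}(b).
\end{proof}

\begin{lemma}\label{l:s}
For each $x\in N_\gamma$ there is a unique $x$-equivalence $s_x$ from $\sigma$ to itself which fixes $e$. We have $s_xs_y=s_{xy}$, and $s_t=\Lambda(t)\inv\sigma(t)$ for $t\in T$.
\end{lemma}

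\begin{proof}
Since $x\gamma=\gamma$, an $x$-equivalence exists by Proposition \ref{p:ds}(c). It is unique up to a scalar by Schur's lemma, and it preserves $\C e$ by \eqref{e:natural}. So exactly one multiple fixes $e$. The two formulas follow from uniqueness.
\end{proof}

\section{Intertwining Operators}\label{s:int}

Suppose $P=MAU_P$ is a parabolic subgroup and $\nu\in\fa^*_\C$. Let $I_P(\nu)$ be the representation of $G$, by left translation, on functions satisfying
\[
f(gmau)=a^{-i\nu-\rho_P}\sigma(m)\inv f(g).
\]
It is unitary for $\nu\in\fa^*$. By restriction to $K$ we realize all of these representations on the single Hilbert space $\cH=\operatorname{Ind}_{K\cap M}^K\sigma$.

If $Q=MAU_Q$ is another parabolic subgroup, the standard intertwining operator from $I_P(\nu)$ to $I_Q(\nu)$ is
\begin{equation}\label{e:J}
J_{Q|P}(\nu)f(g)=\int_{U_Q\cap\theta U_P}f(gu)\,du .
\end{equation}
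On each $K$-isotypic subspace this converges for $\nu$ in an open set, and continues meromorphically. Positive constants play no role below, so we do not normalize the Haar measures. Write $d(Q,P)$ for the number of root hyperplanes separating the chambers of $Q$ and $P$.

\begin{proposition}[{\cite[Sections 6--10]{KS}, \cite[Chapter XIV]{K}}]\label{p:J}
Up to positive constants, the following hold.
\begin{enumerate}
\item[(a)] $J_{Q'|P}=J_{Q'|Q}J_{Q|P}$ whenever $d(Q',P)=d(Q',Q)+d(Q,P)$.
\item[(b)] $J_{Q|P}(\nu)^*=J_{P|Q}(\nu)$ for $\nu\in\fa^*$.
\item[(c)] Suppose $P$ and $Q$ are separated only by $\beta^\perp$. Then $J_{Q|P}(\nu)$ depends only on $z=\langle\nu,\beta\rangle$, and $J_{P|Q}J_{Q|P}$ is a meromorphic scalar function $\eta_\beta(z)$. On the real line $\eta_\beta$ has no zero, and no pole except possibly at $z=0$.
\end{enumerate}
\end{proposition}

The function $\eta_\beta$ is the reciprocal of a Plancherel factor. Call $\beta^\perp$ \emph{singular} if $\eta_\beta$ has a pole at $0$.

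Fix $P$ and write $\pi_\nu=I_P(\nu)$. By Lemma \ref{l:W} and \cite{KS}, for $w\in W$ and $\nu\in\fa^*$ there are normalized intertwining operators $U_w(\nu)$ from $\pi_\nu$ to $\pi_{w\nu}$. They are unitary and strongly continuous in $\nu$, and $U_w(w'\nu)U_{w'}(\nu)$ is a constant multiple of $U_{ww'}(\nu)$. Here are the facts about the complex algebra which we need.

\begin{theorem}[{\cite[Theorem 13.4]{KS}; \cite{W}, \cite[Theorem 6.8]{CCH}}]\label{t:complex}
\hfil
\begin{enumerate}
\item[(a)] The singular hyperplanes are the reflecting hyperplanes of a normal reflection subgroup $W'\subset W$, and $W=W'\rtimes R$. The operator $U_w(0)$ is scalar for $w\in W'$, and the operators $U_r(0)$ $(r\in R)$ are linearly independent.
\item[(b)] $C^*_r(G)$ is a $c_0$-direct sum of ideals $I_\gamma$, indexed by the $K$-conjugacy classes of parameters. The representations $\pi_\nu$ vanish on the other summands, and identify $I_\gamma$ with
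\[
\{f\in C_0(\fa^*,\cK(\cH))\mid f(w\nu)=U_w(\nu)f(\nu)U_w(\nu)\inv\text{ for all }w\in W\}.
\]
\end{enumerate}
\end{theorem}

In particular $\pi_\nu$ is irreducible if $\nu$ has trivial stabilizer in $W$.

Suppose $\nu\in\fa^*$ lies on no singular hyperplane. By Proposition \ref{p:J}, $J_{Q|P}(\nu)$ is a positive multiple of a unitary operator, which we denote by $V_{Q|P}(\nu)$.

\begin{lemma}\label{l:V}
For all $P,Q,Q'$ we have $V_{Q'|P}=V_{Q'|Q}V_{Q|P}$. On each $K$-isotypic subspace, $V_{Q|P}$ extends continuously from the interior of $X$ to $X$.
\end{lemma}

\begin{proof}
By Proposition \ref{p:J}(a) and induction on $d(Q',Q)$, it is enough to prove the formula when $d(Q',Q)=1$. If $d(Q',P)>d(Q,P)$ it is a case of (a). Otherwise (a) gives $V_{Q|P}=V_{Q|Q'}V_{Q'|P}$, and (b) gives $V_{Q|Q'}=V_{Q'|Q}\inv$.

For continuity we may therefore assume $P$ and $Q$ are as in (c). Write $\eta_\beta(z)=z^{-2k}\eta_0(z)$, with $\eta_0$ analytic and positive on $\R$. On a $K$-isotypic subspace $z^kJ_{Q|P}$ is meromorphic and locally bounded on $\R$, hence holomorphic there. Up to a positive constant,
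\[
V_{Q|P}=\operatorname{sgn}(z)^k\,\eta_0(z)^{-1/2}\,z^kJ_{Q|P}.
\]
If $k\ne0$ then $\beta^\perp$ is singular, so $\operatorname{sgn}(z)$ is constant on the interior of $X$.
\end{proof}

For $x=(n,\epsilon)\in N_\gamma$ put
\[
(L_xf)(g)=s_xf(gn),
\]
and write $nP$ for $nPn\inv$. For complex $\nu$, set $x\nu=n\nu$ if $\epsilon=1$ and $x\nu=-n\overline\nu$ if $\epsilon=-1$. Then $L_x$ takes $I_P(\nu)$ to $I_{nP}(x\nu)$ and commutes with $G$. As an operator on $\cH$ it is independent of $P$ and $\nu$, and is unitary or antiunitary according to $\epsilon$. Lemma \ref{l:s} gives
\begin{equation}\label{e:L}
L_xL_y=L_{xy},\qquad L_t=\Lambda(t)\inv\quad(t\in T).
\end{equation}

A change of variables in \eqref{e:J} shows that, where the integral converges, $L_xJ_{Q|P}(\nu)L_x\inv$ is a positive constant times $J_{nQ|nP}(x\nu)$. Both expressions are meromorphic functions of $x\nu$, so this holds everywhere. Hence $\wt W$ permutes the singular hyperplanes, and
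\begin{equation}\label{e:LV}
L_xV_{Q|P}(\nu)=V_{nQ|nP}(x\nu)L_x .
\end{equation}
Since $W'$ is simply transitive on its chambers, $\wt W=W'\rtimes\wt R$. In particular $\gamma$ is self-dual if and only if $\wt R\ne R$.

\begin{proposition}\label{p:Phi}
For $x=(n,\epsilon)\in\Gamma$ and $\nu\in X$, put $\Phi_x(\nu)=V_{P|nP}(x\nu)L_x$.
\begin{enumerate}
\item[(a)] $\Phi_x(\nu)$ is unitary or antiunitary according to $\epsilon$, is strongly continuous in $\nu$, and intertwines $\pi_\nu$ with $\pi_{x\nu}$.
\item[(b)] $\Phi_x(y\nu)\Phi_y(\nu)=\Phi_{xy}(\nu)$, and $\Phi_t(\nu)=\Lambda(t)\inv$ for $t\in T$.
\item[(c)] If $x$ represents $r\in R$, then $\Phi_x(\nu)$ is a scalar multiple of $U_r(\nu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from Lemma \ref{l:V}; the intertwining property extends to the boundary of $X$ by continuity. For (b) write $y=(n',\epsilon')$. By \eqref{e:L} and \eqref{e:LV},
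\[
\Phi_x(y\nu)\Phi_y(\nu)=V_{P|nP}(xy\nu)\,V_{nP|nn'P}(xy\nu)\,L_{xy},
\]
and this equals $\Phi_{xy}(\nu)$ by Lemma \ref{l:V}. The formula for $\Phi_t$ is in \eqref{e:L}. Part (c) holds by Schur's lemma on the dense subset of $X$ where $\pi_\nu$ is irreducible, and therefore on all of $X$.
\end{proof}

\section{The Chevalley Involution}\label{s:chev}

The multipliers $zu_x$ of $B_\gamma$ ($|z|=1$, $x\in\Gamma$) form a group $\widehat E$, which is an extension of $\wt R$ by the circle. We use the following theorem to replace the circle by $\{\pm1\}$.

\begin{theorem}[{\cite[Theorem 1.2]{A}}]\label{t:adams}
There is an involution of $\mathbf G$, defined over $\R$, which takes every semisimple element of $\mathbf G(\R)$ to a $\mathbf G(\R)$-conjugate of its inverse.
\end{theorem}

\begin{proposition}\label{p:E}
There is a subgroup $E\subset\widehat E$ which maps onto $\wt R$ with kernel $\{\pm1\}$.
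\end{proposition}

\begin{proof}
A torus has only countably many algebraic subgroups, so some $h\in H$ generates a subgroup which is Zariski dense in the maximal torus containing $H$. Compose the involution of Theorem \ref{t:adams} with an inner automorphism of $\mathbf G(\R)$, so that the resulting automorphism $C$ takes $h$ to $h\inv$. Then $C$ preserves $G$ and inverts $H$.

It follows that $C$ acts on $\Norm_G(H)/A\simeq N$, inverting $T$. It acts trivially on $N/T$, because this group embeds in $\operatorname{Aut}(H)$, in which inversion is central. By \eqref{e:rel}, the formula
\[
zu_{(n,\epsilon)}\mapsto\overline z\,u_{(C(n),\epsilon)}
\]
defines an automorphism of $\widehat E$. It inverts the circle and preserves each coset of the circle, so it has exactly two fixed points in each coset. Let $E$ be its fixed group.
\end{proof}

Write $\zeta$ for the element $-1$ of $E$. Then $B_\gamma$ is the direct summand of the ordinary real crossed product $C_0(X)\rtimes E$ on which $\zeta$ acts by $-1$.

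\section{Crossed Products}\label{s:cross}

We continue to write $\epsilon$ for the character of $E$ which records complex conjugation. Let $F$ be the finite-dimensional real $C^*$-algebra obtained by replacing $X$ with $\{0\}$ in the definition of $B_\gamma$. It is generated by $\C$ and $E$.

\begin{definition}\label{d:bundle}
An \emph{$E$-bundle} consists of a separable complex Hilbert space $\mathcal V$ and operators $\Psi_x(\nu)$ ($x\in E$, $\nu\in X$), unitary or antiunitary according to $\epsilon(x)$, satisfying
\[
\Psi_x(y\nu)\Psi_y(\nu)=\Psi_{xy}(\nu),\qquad\Psi_\zeta(\nu)=-1.
\]
We require $\mathcal V$ to be an orthogonal sum of finite-dimensional subspaces, stable under all $\Psi_x(\nu)$, on each of which $\Psi_x$ is continuous. Put
\[
\cA(\Psi)=\{f\in C_0(X,\cK(\mathcal V))\mid f(x\nu)=\Psi_x(\nu)f(\nu)\Psi_x(\nu)\inv\text{ for all }x\in E\}.
\]
The scalars and the operators $\Psi_x(0)$ make $\mathcal V$ an $F$-module, which we call the \emph{central fiber}.
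\end{definition}

The next lemma adapts a step in Wassermann's argument (see \cite[Section 2]{CHST}) to antiunitary operators.

\begin{lemma}\label{l:straight}
Up to isomorphism, $\cA(\Psi)$ depends only on the multiplicities of the simple $F$-modules in the central fiber.
\end{lemma}

\begin{proof}
First assume $\mathcal V$ is finite-dimensional. For $\mu,\nu\in X$ put
\[
p(\mu,\nu)=|E|\inv\sum_{x\in E}\Psi_x(\mu)\inv\Psi_x(\nu).
\]
This operator is complex linear and continuous in $(\mu,\nu)$. It satisfies $p(\nu,\nu)=1$ and
\[
p(y\mu,y\nu)\Psi_y(\nu)=\Psi_y(\mu)p(\mu,\nu)\qquad(y\in E).
\]
By uniform continuity on compact sets, there are radii $0=r_0<r_1<\cdots$, tending to infinity, such that $p(\mu,\nu)$ is invertible whenever $\mu,\nu$ lie on the same ray and have norms in the same interval $[r_k,r_{k+1}]$. For $\nu\ne0$ with $r_k\le|\nu|\le r_{k+1}$, put $\nu_i=r_i\nu/|\nu|$ and
\[
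q(\nu)=p(\nu_0,\nu_1)\cdots p(\nu_{k-1},\nu_k)\,p(\nu_k,\nu).
\]
Put $q(0)=1$. Then $q$ is continuous and invertible, and $q(y\nu)\Psi_y(\nu)=\Psi_y(0)q(\nu)$. The unitary part of $q$ has the same properties.

In general, apply this to each finite-dimensional summand. We obtain a strongly continuous family of unitaries, which conjugates $\cA(\Psi)$ onto the algebra of the constant bundle $\Psi_x(0)$. Finally, two orthogonal representations of $F$ with the same multiplicities are orthogonally equivalent. Such an equivalence is unitary, since $\C\subset F$.
\end{proof}

\begin{lemma}\label{l:regular}
There is an $E$-bundle $\Psi^0$, with faithful central fiber, such that $\cA(\Psi^0)\simeq B_\gamma$.
\end{lemma}

\begin{proof}
Define a unital algebra $B'$ in the same way as $B_\gamma$, using the algebra $C(X)$ of all continuous functions. As a right $C(X)$-module it is free, with basis any set of representatives in $E$ for $\wt R$. Declare this basis to be orthonormal, and view $B'$ as the sections of a trivial Hermitian bundle on $X$. Right multiplication by $x\inv$ ($x\in E$) makes this an $E$-bundle. Its central fiber is free of rank one over $F$.

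The bundle endomorphisms commuting with $E$ are the endomorphisms of the right $B'$-module $B'$, that is, the left multiplications. Left multiplication is a $*$-homomorphism. The matrix entries of multiplication by $b$ are, up to sign and conjugation, the translates of the coefficients of $b$. So they vanish at infinity if and only if $b\in B_\gamma$.
\end{proof}

\begin{proposition}\label{p:morita}
If the central fiber of $\Psi$ is faithful, then $\cA(\Psi)\otimes\cK_\R\simeq B_\gamma\otimes\cK_\R$. If it contains every simple $F$-module infinitely often, then $\cA(\Psi)\simeq B_\gamma\otimes\cK_\R$.
\end{proposition}

\begin{proof}
Tensoring a bundle with real $\ell^2$ tensors its algebra with $\cK_\R$. It turns a faithful central fiber into one in which every simple module has infinite multiplicity. Now apply Lemmas \ref{l:straight} and \ref{l:regular}.
\end{proof}

\section{The Real Algebra}\label{s:main}

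We can now prove Theorem \ref{t:main}, in the following form. Write $-\gamma$ for $(1,-1)\gamma$.

\begin{theorem}\label{t:main2}
Complex conjugation takes $I_\gamma$ to $I_{-\gamma}$. Let $A_\gamma$ be its fixed algebra in $I_\gamma+I_{-\gamma}$. Then:
\begin{enumerate}
\item[(a)] $A_\gamma\otimes\cK_\R\simeq B_\gamma\otimes\cK_\R$;
\item[(b)] $A_\gamma\simeq B_\gamma\otimes\cK_\R$ if $\g$ has a noncompact simple factor.
\end{enumerate}
\end{theorem}

\begin{proof}
The complex conjugate of $\pi_\nu$ is induced from $(\overline\sigma,-\nu)$, and $\overline\sigma$ has parameter $-\gamma$. This gives the first assertion.

By Proposition \ref{p:Phi}(b), the assignment $zu_x\mapsto z\Phi_x(\nu)$ is well defined on $\widehat E$. Its restriction to $E$ is an $E$-bundle $\Psi$ with Hilbert space $\cH$. For the finite-dimensional summands, take the sums of the isotypic subspaces of a $K$-type and its contragredient. We claim that
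\begin{equation}\label{e:claim}
A_\gamma\simeq\cA(\Psi).
\end{equation}

Suppose $w\in W'$ fixes $\nu$. Some power of $U_w(t\nu)$ is a scalar independent of $t\in[0,1]$, so the eigenvalues of $U_w(t\nu)$ on each $K$-isotypic subspace are independent of $t$. By Theorem \ref{t:complex}(a), $U_w(\nu)$ is therefore scalar. Since $X$ meets each $W'$-orbit exactly once, every element of $C_0(X,\cK(\cH))$ extends uniquely to a $W'$-equivariant function on $\fa^*$. By Theorem \ref{t:complex}(b) and Proposition \ref{p:Phi}(c), restriction to $X$ identifies $I_\gamma$ with the algebra of functions which satisfy the condition of Definition \ref{d:bundle} for all $x\in\ker\epsilon$.

If $\gamma$ is not self-dual then $\ker\epsilon=E$. The ideals $I_\gamma$ and $I_{-\gamma}$ are distinct, so $A_\gamma$ projects isomorphically onto $I_\gamma$, and \eqref{e:claim} follows. If $\gamma$ is self-dual then $I_\gamma=I_{-\gamma}$. For $x\in E$ with $\epsilon(x)=-1$, the operator $\Psi_x(\nu)$ is a conjugate-linear intertwiner, so
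\[
\Psi_x(\nu)\pi_\nu(f)\Psi_x(\nu)\inv=\pi_{x\nu}(\overline f)\qquad(f\in C^*_r(G)).
\]
Thus $f\in I_\gamma$ is real if and only if it also satisfies the condition for these $x$. This proves \eqref{e:claim}.

Next we check that the central fiber is faithful. An element of $F$ acts as the sum of a linear and a conjugate-linear operator, and if the sum vanishes then so does each term. The linear part of $F$ acts faithfully, by Proposition \ref{p:Phi}(c) and the linear independence in Theorem \ref{t:complex}(a). The conjugate-linear part, if nonzero, is the linear part times a unit. So $F$ acts faithfully, and (a) follows from Proposition \ref{p:morita}.

Since $F$ commutes with $\pi_0(G)$, each $F$-isotypic subspace of $\cH$ is a nonzero tempered unitary representation of $G$. In case (b) the group $G$ is not amenable, so such a representation is infinite-dimensional. The second assertion of Proposition \ref{p:morita} applies.
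\end{proof}

Suppose $j\in\wt R\setminus R$ has order two, and is represented by $x=(n,-1)$. Then $n^2\in T$. Conjugation by $n$ inverts $\Lambda$ and fixes $n^2$, so
\begin{equation}\label{e:delta}
\delta(j):=\Lambda(n^2)=u_x^2=\pm1 .
\end{equation}
Let $B^0\subset B_\gamma$ be the complex algebra spanned by the terms with $\epsilon=1$. Conjugation by $u_x$ is a conjugate-linear involution $\iota$ of $B^0$. Its fixed algebra commutes with $D=\C\oplus\C u_x$, and $B^0=(B^0)^\iota\otimes\C$. Therefore
\begin{equation}\label{e:split}
B_\gamma\simeq D\otimes(B^0)^\iota,\qquad
D\simeq\begin{cases}M_2(\R)&\delta(j)=1,\\ \HH&\delta(j)=-1.\end{cases}
\end{equation}

\begin{corollary}\label{c:sign}
\hfil
\begin{enumerate}
\item[(a)] Suppose $\nu\in X$ has trivial stabilizer in $R$, so that $\pi_\nu$ is irreducible. If no element of $\wt R\setminus R$ fixes $\nu$, then $\pi_\nu$ is of complex type. If $j\in\wt R\setminus R$ fixes $\nu$, then $\pi_\nu$ is real or quaternionic according as $\delta(j)$ is $1$ or $-1$.
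\item[(b)] Suppose $R=1$ and $\wt R=\{1,j\}$. Then, with $D$ as in \eqref{e:split},
\[
B_\gamma\simeq D\otimes\{f\in C_0(X)\mid f(j\nu)=\overline{f(\nu)}\}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case of (a), the conjugate of $\pi_\nu$ belongs to another ideal or to another $R$-orbit in $X$. In the second case $j^2=1$, and $\Phi_x(\nu)$ is an antiunitary self-intertwiner of $\pi_\nu$ with square $\delta(j)$. Part (b) is a case of \eqref{e:split}.
\end{proof}

For complex groups $R$ is always trivial, and (b) recovers the description in \cite{Ro}.

\section{$KO$-Theory}\label{s:ess}

In this section $G$ is connected. We need the following information about the $R$-group, which goes back to Knapp and Wassermann.

\begin{proposition}[{\cite[Sections 2 and 3]{CHST}}]\label{p:R}
Suppose $W'=1$. There is a decomposition $\fa^*=Y_0\oplus Y_1\oplus\dots\oplus Y_k$, in which $Y_1,\dots,Y_k$ are lines, such that $R\simeq(\Z/2)^k$ is generated by the sign changes $r_i$ of these lines. The operators $U_r(0)$ $(r\in R)$ commute.
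\end{proposition}

\subsection{Tensor factors}

Assume $W'=1$, so that $X=\fa^*$. By Propositions \ref{p:R} and \ref{p:Phi}, the inverse image of $R$ in $\widehat E$ is abelian. Choose $n_i\in N$ representing $r_i$, and a scalar $z_i$ such that $v_i=z_iu_{(n_i,1)}$ has square $1$. The commuting involutions $v_i$ give an isomorphism
\begin{equation}\label{e:B0}
B^0\simeq C_0(Y_0)\otimes_\C S\otimes_\C\dots\otimes_\C S\qquad(k\text{ copies of }S).
\end{equation}

Suppose $\gamma$ is self-dual, and choose $j\in\wt R\setminus R$. It normalizes $R$, so it preserves $Y_0$ and permutes the lines $Y_i$. Since $j^2\in R$, both this permutation and $j|_{Y_0}$ have square $1$. If $j$ interchanges $Y_i$ and $Y_{i'}$, then $j^2$ acts on both by the same sign, and replacing $j$ by $jr_i$ changes that sign. So, after multiplying $j$ by an element of $R$, we may assume that $j^2=1$ and that $j$ is the identity on each line $Y_i$ ($i\ge1$) which it preserves.

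Let $x=(n,-1)$ represent $j$. For each line $Y_i$ preserved by $j$, the element $\iota(v_i)$ is a lift of $r_i$ with square $1$. Hence $\iota(v_i)=\delta_iv_i$ for a sign $\delta_i$, and by \eqref{e:rel}
\begin{equation}\label{e:deltai}
\delta_i=\iota(v_i)v_i=\Lambda(nn_in\inv n_i).
\end{equation}

\begin{proposition}\label{p:factors}
Let $p$ and $q$ be the dimensions of the $+1$ and $-1$ eigenspaces of $j$ on $Y_0$. Let $a$ and $b$ be the numbers of preserved lines with $\delta_i=1$ and $\delta_i=-1$, and let $c$ be the number of interchanged pairs. Then, with $D$ as in \eqref{e:split},
\[
B_\gamma\simeq D\otimes Z^{p,q}\otimes S_+^{\otimes a}\otimes S_-^{\otimes b}\otimes S_2^{\otimes c}.
\]
\end{proposition}

\begin{proof}
By \eqref{e:split} it is enough to compute the fixed points of $\iota$ on the factors of \eqref{e:B0}. On $C_0(Y_0)$ we obtain $Z^{p,q}$. On the factor of a preserved line, the fixed algebra is generated by the real functions together with $v_i$ if $\delta_i=1$, or with $\sqrt{-1}\,v_i$ if $\delta_i=-1$. This gives $S_+$ or $S_-$. For an interchanged pair we may take $v_{i'}=\iota(v_i)$, and transport a coordinate from $Y_i$ to $Y_{i'}$ by $j$. Then $\iota$ is the involution defining $S_2$.
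\end{proof}

\subsection{Generators}

For a real $C^*$-algebra $B$ there is an exact sequence
\begin{equation}\label{e:wood}
\cdots\to KO_{i-1}(B)\xrightarrow{\eta}KO_i(B)\xrightarrow{\kappa}K_i(B\otimes\C)\xrightarrow{\partial}KO_{i-2}(B)\to\cdots
\end{equation}
which is compatible with homomorphisms and with external products by real classes \cite{S}. Here $\kappa$ is complexification and $\eta^3=0$. The following descent principle is known (\cite{BK}, \cite{S}), and the proof is short.

\begin{lemma}\label{l:descent}
Suppose $(\phi,\phi_\C)$ is a morphism, of any degree, between two sequences \eqref{e:wood}. If $\phi_\C$ is an isomorphism, so is $\phi$.
\end{lemma}

\begin{proof}
Suppose $\phi(y)=0$. Then $\kappa y=0$, so $y=\eta y'$. Since $\eta\phi(y')=0$, we have $\phi(y')=\partial\phi_\C(z)=\phi(\partial z)$ for some $z$. Thus $y=\eta(y'-\partial z)\in\eta\ker\phi$. Since $\eta^3=0$, the map $\phi$ is injective.

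Given $y$ in the target, write $\kappa y=\phi_\C(z)$. Then $\phi(\partial z)=0$, so $\partial z=0$ and $z=\kappa y'$. Hence $y-\phi(y')$ is a multiple of $\eta$. Repeating this three times shows that $y$ is in the image of $\phi$.
\end{proof}

Say that $B$ has \emph{degree} $d$ if $K_0(B\otimes\C)\oplus K_1(B\otimes\C)$ is infinite cyclic, generated by $\kappa(\xi)$ for some $\xi\in KO_d(B)$. In that case, by Lemma \ref{l:descent}, multiplication by $\xi$ is an isomorphism $KO_{i-d}(\R)\simeq KO_i(B)$. For separable type I algebras, degrees add under tensor products, by the K\"unneth theorem in complex $K$-theory.

\begin{lemma}\label{l:degrees}
The algebras $M_2(\R)$, $\HH$, $Z^{p,q}$, $S_+$, $S_2$ and $S_-$ have degrees $0$, $4$, $q-p$, $0$, $0$ and $-2$ respectively.
\end{lemma}

\begin{proof}
The first three cases are the standard periodicity theorems \cite{At}.

Sending $f$ to $\diag(f(t),f(-t))$ and $v$ to $\left(\begin{smallmatrix}0&\pm1\\1&0\end{smallmatrix}\right)$ identifies $S_\pm$ with the algebra of functions in $C_0([0,\infty),M_2(\R))$ whose value at $0$ lies in $\R[v]$. Thus $S_+$ is the mapping cone of $\R\oplus\R\subset M_2(\R)$, and $S_-$ is the mapping cone of $\C\subset M_2(\R)$.

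Consequently $K_1(S)=0$, and $K_0(S)$ is the kernel of the sum map $\Z^2\to\Z$. Let $\phi\colon S\to\C$ be evaluation at $0$ followed by the first projection. Then $\phi$ and $\phi\otimes\phi$ induce isomorphisms in complex $K$-theory. They are the complexifications of homomorphisms $S_+\to\R$ and $S_2\to\R$. By Lemma \ref{l:descent}, both algebras have degree $0$.

For $S_-$, the mapping cone sequence contains
\[
KO_{-3}(\R)\to KO_{-4}(S_-)\to K_{-4}(\C)\to KO_{-4}(\R).
\]
The first group is zero. The last map is realification, which is injective in this degree. Hence $KO_{-4}(S_-)=0$, and by \eqref{e:wood} the map $KO_{-2}(S_-)\to K_{-2}(S)$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ess}]
For (a) we argue as in the complex case \cite{W}. Let $\rho$ be the sum of the unit normals to the singular hyperplanes, each chosen to be nonnegative on $X$. This is a nonzero element of $X$, fixed by $\wt R$, and $|\nu+t\rho|\ge t|\rho|$ for $\nu\in X$ and $t\ge0$. Replacing each coefficient $f_x(\nu)$ by $f_x(\nu+t\rho)$, for $t\in[0,\infty]$, gives a homotopy from the identity of $B_\gamma$ to zero.

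In (b) we have $B_\gamma=B^0$, and the assertions follow from \eqref{e:B0} and the computation of $K_*(S)$. Part (c) follows from Proposition \ref{p:factors} and Lemma \ref{l:degrees}.
\end{proof}

\section{Examples}\label{s:ex}

We use the classical Plancherel factors in real rank one. For $SL(2,\R)$ the origin is singular for the even principal series, and not for the odd one. For $Sp(1,1)$ it is singular if and only if $\dim\sigma$ is odd.

\begin{example}
Let $G=SL(2,\R)$, let $H$ be the diagonal subgroup, and take $\Lambda(-1)=-1$. Then $W'=1$ and $k=1$. Both $n$ and $n_1$ may be taken to be the rotation by $\pi/2$, so $\delta(j)=\delta_1=-1$. Thus $B_\gamma\simeq\HH\otimes S_-$ and $d=2$. The algebras $S_-$ and $\HH\otimes S_-$ have Morita equivalent fibers at $\nu=0$, but different $KO$-groups. So the types of the two limits of discrete series do not suffice to determine the summand.
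\end{example}

\begin{example}
Let $G=Sp(1,1)$, with $K=Sp(1)\times Sp(1)$ and $M$ the diagonal copy of $Sp(1)$. Take $\Lambda(z,z)=z^m$ with $m>0$ odd. Then $W'=1$, $k=1$ and $n_1=(1,-1)$. We may take $n=(\mathbf j,-\mathbf j)$, where $\mathbf j$ is the usual quaternion. Then $\delta(j)=-1$ and $\delta_1=1$, so $B_\gamma\simeq\HH\otimes S_+$ and $d=4$.
\end{example}

\begin{example}
Let $G=SU(2,2)$, defined by the antidiagonal Hermitian form, and let $H$ be the diagonal subgroup. Then $T$ consists of the matrices $\diag(z,w,w,z)$ with $|z|=1$ and $zw=\pm1$. Take $\Lambda=z/w$. The group $W$ is generated by the two real root reflections. The character $\Lambda$ is odd on both corresponding copies of $SL(2,\R)$, so $W'=1$ and $k=2$. The permutation matrix $n=(12)(34)$ inverts $\Lambda$, interchanges the two lines, and has square $1$. Thus $\wt R$ is dihedral of order $8$, $B_\gamma\simeq M_2(\R)\otimes S_2$, and $d=0$.
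\end{example}

\begin{example}
Let $G=SL(6,\R)$, let $H$ be the diagonal subgroup, and take $\Lambda(\diag(t_1,\dots,t_6))=t_1t_2t_3$. Then $W'$ is the product of the symmetric groups on $\{1,2,3\}$ and $\{4,5,6\}$. Let $X$ be the chamber $\nu_1\ge\nu_2\ge\nu_3$, $\nu_4\ge\nu_5\ge\nu_6$. The group $R$ has order two, and interchanges the two triples. We apply Corollary \ref{c:sign}(a).

If $\nu=(s,0,-s,t,0,-t)$ with $s>t>0$, take for $n$ the permutation matrix $(13)(46)$. Then $\Lambda(n^2)=1$, and $\pi_\nu$ is real.

If $\nu=(r,s,t,-t,-s,-r)$ with $r>s>t>0$, take for $n$ the antidiagonal matrix with entries $1,1,1,-1,-1,-1$. Then $\Lambda(n^2)=\Lambda(-1)=-1$, and $\pi_\nu$ is quaternionic.

For generic $\nu$ the representation $\pi_\nu$ is of complex type. So all three types occur in one connected component of the tempered dual. Prasad \cite{P} found a related phenomenon for $SL(6)$ over finite fields.
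\end{example}

\end{document}
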